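# Arbitrary Transition Graphs and Aperiodic Hysteresis in Ising Systems with Symmetric Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting spins, driven slowly by a uniform field at zero temperature, are a basic model of memory in magnets, amorphous solids and metamaterials. We show that symmetric pair couplings place no restriction on the finite state behaviour of this model. Every finite transition graph is realised by an Ising system, with exactly the prescribed switching fields. We also construct robust logic elements on the square lattice, and use them to prove the aperiodicity of large spin glasses suggested by Deutsch and Narayan. For the Gaussian Edwards–Anderson model on a box of side $L$, in any dimension $d\ge2$ and at any driving amplitude, with high probability the hysteresis loop has no period shorter than $\exp(L^c)$ cycles, for some $c>0$. Finally, deciding whether a loop eventually closes is PSPACE-complete, and $n$ symmetrically coupled hysterons can have period $2^n/n^{O(1)}$. The constructions work for every order of flipping the unstable spins.

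**Keywords:** Hysteresis · Transition Graph · Spin Glass · Subharmonic Response

## 1 Introduction

A frustrated material under a slowly varying load rests in one metastable state until that state loses stability, and then jumps to another. Its response to all possible loads is recorded by a *transition graph*, whose vertices are states and whose edges are jumps [15]. The standard microscopic models consist of two-state elements: spins, or *hysterons* if each has some hysteresis of its own. For independent or ferromagnetically coupled elements, return-point memory severely restricts the graph, and a periodic load produces a response of the same period [18].

With couplings of both signs, the response may repeat only after several cycles. Deutsch and Narayan [3] observed this in simulations of the Edwards–Anderson spin glass. The period grew with the size of the sample, and they suggested that the magnetisation could be aperiodic in the large system limit for some realisations of the disorder. Multiperiodic cycles have since been studied in models of sheared amorphous solids [9,19]. These studies use simulation and the analysis of small examples, and we know of no proof that the period of a large random sample diverges.

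A related problem is one of design. Van Hecke [8] found that three hysterons already generate thousands of graphs. He asked which graphs and computations can be realised, and singled out reciprocal (that is, symmetric) couplings as one case of the question. Teunisse and van Hecke [20] give inequalities that decide whether a graph with prescribed hysteron labels is realisable when the switching fields may depend freely on the state. Particular small machines have been built experimentally [11,17].

Symmetry is a real obstacle to such designs, because every element pushes back on its inputs and every avalanche must lower an energy. In symmetric threshold networks it has been overcome by an internal clock that runs for a finite time [16], or by an imposed update schedule [6]. In magnetic devices, signals can be moved in one direction by a global field [1,10]. We use this last idea, but have only a scalar field and no control over the order of updates.

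We consider spins $s_1,\dots,s_n\in\{\pm1\}$ with energy and local fields

$$
E_h(s)=-\sum_{i<j}J_{ij}s_is_j-h\sum_i s_i,\qquad F_i=h+\sum_jJ_{ij}s_j, \tag{1}
$$

where $J_{ij}=J_{ji}$ and $J_{ii}=0$. Spin $i$ is *unstable* if $s_iF_i<0$. Whenever a change in the field $h$ makes a spin unstable, $h$ is held fixed and unstable spins are flipped one at a time until none remain. This is an *avalanche*, and we call any evolution obtained in this way a *run*. For hysterons of half-width $w_i\ge0$, the condition for instability becomes $s_iF_i<-w_i$. We take $w_i=0$ except in Section 3.3. Formal definitions are in Appendix A.

Section 2 gives two constructions. The first, in Theorem 1, realises every finite transition graph in a system (1). This answers van Hecke's question for reciprocal couplings when the number of spins is unrestricted. The second implements Boolean logic with nearest-neighbour couplings. In Section 3 we apply it to periodic driving of a designed strip (Theorem 2), of the Edwards–Anderson model (Theorem 3), and of a network of hysterons (Theorem 4). Section 4 discusses limitations and states a conjecture. Details of the constructions are in Appendices B–D.

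## 2 Construction of spin systems with a prescribed response

A *transition graph* has a finite set $Q$ of states. Each $q\in Q$ has switching fields $-\infty\le h^-(q)<h^+(q)\le\infty$. Each finite switching field $h^\pm(q)$ carries one edge $e:q\to q'$, with sign $\varepsilon_e=\pm1$ and field $\lambda_e=h^\pm(q)$. We require only that

$$
h^-(q')<\lambda_e<h^+(q'). \tag{2}
$$

In other words, a jump ends in a state that is strictly stable at the field that caused it. Note that (2) implies $q'\ne q$.

Since every system (1) saturates in a strong field, we fix any $R>0$ larger than all the $|\lambda_e|$ and keep $|h|\le R$. Put $I_q=[h^-(q),h^+(q)]\cap[-R,R]$. We say that (1) *realises* the graph if there are distinct configurations $\xi_q$ with two properties:

- For $|h|\le R$, the configuration $\xi_q$ is stable exactly when $h\in I_q$.
- For every edge $e:q\to q'$, moving $h$ out of $I_q$ through $\lambda_e$ starts an avalanche from $\xi_q$ that ends at $\xi_{q'}$.

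The realisation is *race-free* if exactly one spin is unstable at each step of these avalanches.

### 2.1 Realisation of arbitrary transition graphs

**Theorem 1.** *For every finite transition graph and every $R$ as above, there is an Ising system (1) that gives a race-free realisation of the graph.*

*Proof.* We first assign an energy and a magnetisation to each state so that every jump is downhill. More precisely, we seek affine functions $G_q(h)$ such that

$$
G_q(\lambda_e)=1+G_{q'}(\lambda_e)\quad\text{for every edge }e:q\to q', \tag{3}
$$

and such that $G_q$ vanishes at any endpoint of $I_q$ that carries no edge. One can think of $G_q(h)$ as the expected number of future jumps when the field performs Brownian motion until it leaves $[-R,R]$.

These conditions form a square linear system for the values of the $G_q$ at the $2|Q|$ endpoints. Suppose that the homogeneous system has a non-zero solution. Among the endpoints where its modulus is maximal, choose one with the largest field. This endpoint carries an edge $e:q\to q'$. By (2), its value is a strict convex combination of the two endpoint values of $G_{q'}$. The maximal modulus is therefore also attained at the upper endpoint of $I_{q'}$, which exceeds $\lambda_e$. This contradiction shows that the system is solvable.

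Now perturb the slopes to rational values, multiply all the $G_q$ by a suitable large integer, and add a common linear function. We obtain

$$
G_q(h)=U_q-m_qh,\qquad m_q\in\{1,2,\dots\},\qquad G_q(\lambda_e)>G_{q'}(\lambda_e)+3R. \tag{4}
$$

We represent $q$ by a stack of $m_q$ spins, and each edge by one marker spin. In $\xi_q$, the stack of $q$ is full, the other stacks are empty and no marker is set. The avalanche for $e:q\to q'$ sets the marker of $e$, empties the stack of $q$, fills the stack of $q'$ and clears the marker. In Appendix B we use (4) to find pair couplings for which these are the only possible flips. ∎

For example, take a deterministic automaton with letters $1,\dots,k$ and transition function $\psi$. For each of its states $z$, introduce states $(z,a)$ with $0\le a\le k$. For $a<k$, add an upward edge $(z,a)\to(z,a+1)$ at field $a+1$. For $a\ge1$, add a downward edge $(z,a)\to(\psi(z,a),0)$ at field $1/2$. Condition (2) holds, and a pulse from $0$ to $a+1/2$ and back takes $(z,0)$ to $(\psi(z,a),0)$. Thus every finite automaton is realised, with its letters encoded by pulse heights.

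### 2.2 Logic with nearest-neighbour couplings

The system in Theorem 1 has spins of high degree. We now describe a local construction, for a field that cycles between $-10$ and $10$.

The basic unit is a *cell*, which is black ($\varepsilon=1$) or white ($\varepsilon=-1$). Within a cell we write $\sigma=\varepsilon s$, $g=\varepsilon h$ and $f=\varepsilon F$, and call a spin *on* if $\sigma=1$. A cell contains a ring of spins. One ring spin $Z$ is the *reset*, some are *ports*, and the rest are *plain*. Each port $N$ has a *shutter*, consisting of two further spins $S,S'$. Writing $\sigma_l,\sigma_r$ for the neighbours on the ring, the local fields are

$$
\begin{aligned}
f_{\rm plain}&=g+6(\sigma_l+\sigma_r)+\omega,\\
f_Z&=g+6(\sigma_l+\sigma_r)-4+\omega,\\
f_N&=g+6(\sigma_l+\sigma_r)-6\sigma_S+v+\omega,\\
f_S&=g-6\sigma_N+6\sigma_{S'}-6+\omega,\\
f_{S'}&=g+6\sigma_S-6+\omega .
\end{aligned} \tag{5}
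$$

The couplings are symmetric, and the constant terms will be supplied by frozen spins. The term $v$, with $|v|\le1$, is the *input* of the port. The terms $\omega$ are disturbances, which may differ between spins and change at any time. For a fixed $\delta\in(0,1]$, we assume that $|\omega|\le6/5$ at plain spins and $|\omega|\le\delta/5$ elsewhere.

As $g$ rises, a port with positive input flips just before its shutter would, and the whole ring follows. If there is no such port, the shutters flip first and block all later input. The ring then keeps its value until the field is almost fully reversed.

**Lemma 1.** *Let all spins of a cell be off at $g=-10$, and let $g$ rise to $10$ and return. Suppose that, while $g$ rises through $[4,7]$, each input is constant with $|v|\ge\delta$. Put $x=1$ if one of these inputs is positive, and $x=0$ otherwise. Then, in every run:*

1. *If $x=1$, the shutters stay off. The ring is off until $g$ reaches $4.8$, is on once $g$ has passed $6-4\delta/5$, and stays on until $g$ has fallen below $-7$.*
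2. *If $x=0$, the ring stays off, and the shutters are on at $g=10$.*
3. *All spins are off when $g\le-9$.*

*A cell that starts with all spins on at some $g\ge10$ keeps its ring on as $g$ falls to $5$, and from then on behaves as in the case $x=1$.*

The proof is in Appendix C. We call $x$ the *value* of the cell.

To place a cell on $\mathbb Z^2$, take the block $\{0,\dots,8\}^2$ and let its 32 boundary sites be the ring, with $Z=(6,0)$. A port on the lower side has $N=(3,0)$, $S=(3,1)$ and $S'=(4,1)$. Ports on the other sides, where needed, are obtained by quarter turns about $(4,4)$. All remaining sites form the *core*, and adjacent core sites have coupling $6$.

Each of $Z,S,S'$ has a neighbouring core site one step further from its side of the block. For the lower side these sites are $(6,1)$, $(3,2)$ and $(4,2)$. We give the corresponding bonds the couplings $-4\varepsilon$, $-6\varepsilon$ and $-6\varepsilon$. When the core spins equal $+1$, they supply the constants in (5).

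Now tile a rectangle with such blocks, coloured as a chessboard. Each port faces a plain spin of the adjacent cell, and we join the two by a coupling $\pm1$. The input is then $v=\pm\sigma$, where $\sigma$ is that plain spin and the sign is at our disposal. All other couplings are zero. We call the result a *grid network*.

We allow the rectangle to lie in $\mathbb Z^d$ for any $d\ge2$. We also allow every bond that meets it, including bonds to the outside, to differ from its designed value by up to

$$
\eta=1/(10d).
$$

This changes each local field by at most $1/5$. Every core site has at least two core neighbours, and those that supply a constant have at least three. A core with all spins $+1$ therefore has $F\ge12-10-1/5>0$ for $h\ge-10$, and it never changes. Hence (5) holds with $\delta=1$, whatever happens outside the rectangle.

Start with all spins of the rectangle equal to $+1$. By (5), these spins are stable for $h\ge10$. At the initial peak, $t=0$, every black cell has value $1$. While $h$ falls through $[-7,-4]$, the black rings are constant and the white cells read them. While $h$ rises through $[4,7]$, the roles are exchanged.

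By Lemma 1 and induction, the two colours are updated alternately. Each cell takes the OR of chosen *literals* of its neighbours, that is, of their values or negated values. A cell without ports takes the value $0$. For $t\ge1$, the configuration of the rectangle at peak $t$ is determined by the black values.

These operations suffice to run any one-dimensional cellular automaton. Let $\Sigma=\{0,1\}^r$ and $\varphi:\Sigma^3\to\Sigma$. For $c^0\in\Sigma^m$, define $c^{k+1}_j=\varphi(c^k_{j-1},c^k_j,c^k_{j+1})$, with boundary values $c^k_0=c^k_{m+1}=0$.

**Lemma 2.** *There are integers $A,\tau$, depending only on $\varphi$, with the following property. Given $m$ and $c^0$, one can construct in polynomial time a grid network of at most $Am\times A$ cells, with $rm$ designated black cells that have one port each. The values of these cells at peak $t$ form $c^k$ whenever $(k+1)\tau<t\le(k+2)\tau$. If $c^k$ is eventually constant, so are the values of all cells.*

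The proof is in Appendix D.

## 3 Long cycles under a periodic field

### 3.1 A strip of the square lattice

A Turing machine confined to $m$ tape squares is a cellular automaton of the above kind, in which each symbol records the contents of a square and the state of the head, if present.

**Theorem 2.**

*(a) There is a constant $\tau$ with the following property. For all $m\ge2$ and $1\le p\le2^m$, some grid network on $O(m)\times O(1)$ sites has a black cell with one port whose value has least eventual period $2\tau mp$.*

*(b) Consider rectangles of $\mathbb Z^2$ with nearest-neighbour couplings in $\{0,\pm1,\pm4,\pm6\}$. Start with all spins $+1$ at $h=10$, cycle between $\pm10$, and always flip the unstable spin of least index. It is PSPACE-complete to decide whether the configuration at the peaks is eventually constant.*

*Proof.* (a) Take a machine with marked tape ends and two tracks. One track holds $p-1$ in binary, and the other holds a counter that starts at zero. The head compares the tracks in a rightward sweep of $m$ steps. In a leftward sweep of $m$ steps, it clears the counter if the tracks were equal, and adds one to it otherwise.

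Let one bit of the leftmost symbol indicate that the head is there in its clearing state. This bit is $1$ at exactly one step in every $2mp$. By Lemma 2, the corresponding cell eventually has value $1$ for exactly $\tau$ consecutive cycles in every $2\tau mp$.

(b) One cycle can be simulated in polynomial space. For $n$ spins, it suffices to compare peaks $2^n$ and $2^n+1$, so the problem is in PSPACE.

For hardness, fix a machine that decides a PSPACE-complete language in linear space. Make it stop on acceptance, and alternate for ever between two states on rejection. By Lemma 2, the peak configurations of the resulting network are eventually constant exactly when the input is accepted. ∎

### 3.2 The Edwards–Anderson spin glass

Let the nearest-neighbour couplings on $\{1,\dots,L\}^d$ be independent and identically distributed, with free or periodic boundary conditions. Start from positive saturation, lower the field to $H$, and then cycle between $\pm H$. Let $M_t(h)$ be the magnetisation $\sum_is_i$ along the rising branch that ends at peak $t$.

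**Theorem 3.** *Let $d\ge2$ and $H>0$. Suppose that the couplings have a density that is bounded away from zero on $[-3H/5,3H/5]$. There are $c,C>0$ such that, for large $L$ and with probability at least $1-e^{-L/5}$, every run has the following properties.*

*(a) For each integer $2\le p\le L^c$, at least $p^{-C}L^d$ spins have eventually periodic peak values with least period divisible by $p$.*

*(b) Every eventual period of the peak configurations, or of the curves $M_t$, is divisible by all positive integers up to $L^c$. In particular, it is at least $2^{\lfloor L^c\rfloor}$.*

The hypothesis holds for Gaussian couplings at every amplitude, and for couplings uniform on $[-1,1]$ when $H\le5/3$.

*Proof.* We use a rare region argument of the type introduced by Griffiths [7]. Rescale so that $H=10$. For $2\le p\le L$, take the network of Theorem 2(a) with $m=\max\{2,\lceil\log_2p\rceil\}$. Call the outside sites adjacent to it its *buffer*, and give all bonds at buffer sites the designed value zero. A *$p$-counter* is a translate of this arrangement in which every bond meeting the network or the buffer is within $\eta$ of its designed value.

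This is a condition on $O(m)$ bonds with designed values in $[-6,6]$, so it has probability at least $e^{-C_1m}$. For large $L$, the box contains at least $c_1L^d/m$ translates with disjoint sets of bonds. The number of $p$-counters among them is binomial, with mean at least $2p^{-C}L^d$ for a constant $C\ge d$.

Set $c=d/(2C)$. For $p\le L^c$ this mean is at least $2L^{d/2}\ge2L$. By Chernoff's bound, the probability of having fewer than half the mean is at most $e^{-L/4}$. So, with probability at least $1-e^{-L/5}$, there are at least $p^{-C}L^d$ disjoint $p$-counters for every $2\le p\le L^c$.

By Section 2.2, each counter operates regardless of the rest of the sample. This proves (a), and the divisibility in (b) for configurations.

For the magnetisation we must rule out cancellation between different parts of the sample. Let $\mathcal C_i$ be the finite set of values of $-\sum_jJ_{ij}s_j$. Almost surely these sets are pairwise disjoint, because for $i\ne i'$ some bond meets $i$ but not $i'$. An avalanche at a field in $\mathcal C_i$ can therefore begin only with a flip of spin $i$.

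Let $N$ be the port of the distinguished cell of a $p$-counter, and let $x(t)$ be the value of that cell. If $x(t)=0$, then $N$ does not flip on the rising branch, so $M_t$ has no jump in $\mathcal C_N$.

Suppose that $x(t)=1$. Every spin outside the ring that is adjacent to it belongs to the core, the shutter, a white ring or the buffer. None of these flips while $h$ rises through $[4,6]$; for the buffer, this is because $|F-h|\le1/5$. While the ring is entirely off, only its port can be unstable. So $N$ is destabilised by the field itself, at some $\lambda\in\mathcal C_N\cap[4.8,5.2]$, and the resulting avalanche is confined to the ring.

At this field, an off ring spin next to an on ring spin is unstable, so the ring ends up uniform. The avalanche lowers the energy, so the ring cannot end up off. Hence $M_t$ jumps by $64$ at $\lambda$.

The curve $M_t$ thus determines $x(t)$, and any eventual period of the curves is a multiple of $p$. The final bound follows from $\operatorname{lcm}(1,\dots,k)\ge2^k$ for $k\ge7$ [14]. ∎

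If the couplings are drawn once on $\mathbb Z^d$ and restricted to boxes, the Borel–Cantelli lemma shows that almost surely (a) and (b) hold for all large $L$. Taking $p>T$ in (a), we see that for every $T$ a positive fraction of the spins fails to have period $T$. In this sense, the aperiodicity suggested in [3] holds for almost every realisation of the disorder.

### 3.3 A network of $n$ hysterons

If each peak configuration determines the next, the period is at most $2^n$. The strips of Theorem 2(a) achieve $2^{\Omega(n)}$. With hysterons, the upper bound can be reached up to a polynomial factor.

**Theorem 4.** *There is a constant $C$ such that, for all large $n$, some system of $n$ symmetrically coupled hysterons, cycled between $\pm10$ from a suitable stable configuration, has least eventual period at least $2^n/n^C$. Its peak configurations are the same in every run.*

*Proof.* We attach a controller of $O(\log\nu)$ spins to a memory of $\nu$ hysterons. Write the memory as $y_i=(1+s_i)/2$ for $0\le i<\nu$, and put

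$$
\ell=\lceil\log_2(\nu+1)\rceil,\qquad \alpha=1/\nu,\qquad \delta=\alpha/5 .
$$

All constant fields are supplied by a frozen pair of spins, as in Appendix B.

The controller consists of cells (5) made from spins of zero width, with no geometric constraint. Each link from a cell to a port uses its own plain spin. A white cell can compute the negation of a conjunction of black literals, and a black cell can take the OR of negated white values. Using disjunctive normal form, we can therefore run any synchronous Boolean network of bounded fan-in at one step per cycle, with $O(1)$ spins per bit on average. We use this to run a Turing machine on $O(\ell)$ squares. Its tape holds $\nu$, an $\ell$-bit address, an $\ell$-bit integer $\kappa$ and two write flags.

*Writing.* For each address position $j$ and $b\in\{0,1\}$, add a black cell which records that the first flag is set and address bit $j$ equals $b$. Add a white cell which does the same for the second flag, by copying a black bit. Let $x^+_{j,b},x^-_{j,b}\in\{0,1\}$ be the states of a reserved plain spin in these two cells. Writing $i_j$ for the binary digits of $i$, give memory hysteron $i$ the local field and half-width

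$$
F_i=h+\alpha\sum_{j=1}^{\ell}\bigl(x^+_{j,i_j}-x^-_{j,i_j}\bigr)+\omega_i,\qquad w_i=10+\alpha\bigl(\ell-\tfrac12\bigr).
$$

The term $\omega_i$, with $|\omega_i|\le\delta$, comes from the reading port described below. The memory exerts a field of at most $\nu\alpha/2<1$ on each reserved spin, which (5) allows.

A memory hysteron can flip only when $|h|>9$. At such fields, the cells of one colour are off and those of the other colour hold their values. It follows that $y_i$ is set to $1$ exactly when all $\ell$ of its black cells are on, and to $0$ exactly when all $\ell$ of its white cells are on. So the machine can write to any one address without disturbing the others.

*Reading.* Add a white cell with one port, whose input is

$$
v=\delta\Bigl(2\sum_iy_i-2\kappa-1\Bigr),
$$

where $\kappa$ is read from plain spins of the cells holding its digits. This expression is affine in the spins, so it is produced by pair couplings. These have modulus $\delta$ at the memory and at most $1$ at the cells. We always have $\delta\le|v|\le\delta(4\nu+1)\le1$, and $v$ is constant while $h$ falls through $[-7,-4]$. By Lemma 1, the cell tests whether $\sum_iy_i>\kappa$. A black cell copies the answer for the machine, which waits a bounded number of steps after each operation before consulting it.

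Start with $y=0$, $\kappa=0$ and both flags clear, and repeat the following procedure for ever.

1. Set the address $i$ to $0$.
2. Write $1$ to $y_i$. If now $\sum_j y_j>\kappa$, increase $\kappa$ by one and finish.
3. Otherwise write $0$ to $y_i$, decrease $\kappa$ by one and increase $i$ by one. Finish if $i=\nu$, and otherwise return to step 2.

The procedure preserves $\kappa=\sum_jy_j$ and adds one to the binary number $y$ modulo $2^\nu$. All $2^\nu$ memory states therefore recur at the peaks. Each peak configuration along the run determines the next, so the sequence is eventually periodic with period at least $2^\nu$.

The system has $\nu+O(\log\nu)$ elements. Taking $\nu=n-O(\log n)$ and padding with uncoupled spins completes the proof. ∎

## 4 Discussion

Theorem 1 shows that the existence of an energy does not constrain a finite transition graph. The reason is (3): condition (2) alone provides energies and magnetisations for which every jump dissipates. The theorem allows auxiliary spins and concerns a bounded, though arbitrary, range of fields. It does not classify the labelled graphs on a fixed number of hysterons considered in [8,20], and we have not tried to minimise the number of spins. Similarly, the memory in Theorem 4 uses positive widths, and we do not know whether its bound holds for Ising spins.

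Under a deterministic flipping rule that depends only on the configuration and the field, the spin glass has a least eventual period $T_L\le2^{L^d}$. Together with Theorem 3, this shows that $\log\log T_L$ is of order $\log L$ with high probability. Our constant $c$ is very small, since the counters are very rare, and the proof does not explain the periods seen at the sizes simulated in [3]. It also does not cover discrete couplings such as $\pm1$. We expect that there is a definite exponent.

**Conjecture 1.** *For Gaussian couplings, $d\ge2$ and $H>0$, with the most unstable spin flipped first, $\log\log T_L/\log L$ converges in probability to a constant.*

A proof would have to control how counters and other active regions communicate through avalanches in the surrounding sample. Our lower bound avoids this question by using regions that ignore their surroundings.

## Appendix A: Definition of the dynamics

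The field follows a continuous, piecewise monotone path. Call $\lambda$ *critical* if $s_iF_i=-w_i$ at $h=\lambda$ for some spin and some configuration. There are finitely many critical values, and between consecutive ones the set of unstable spins of each configuration is constant.

When $h$ crosses a critical value, we evaluate stability just beyond it. We then flip unstable spins one at a time, in any order, until the configuration is stable. A flip changes $E_h$ by $2s_iF_i<0$, so this process terminates. An unstable initial configuration is first relaxed in the same way.

Under a cyclic drive, the *peak configurations* are the stable configurations at the successive maxima of $h$, numbered from $t=0$. An integer $T\ge1$ is an *eventual period* of a sequence $(z_t)$ if $z_{t+T}=z_t$ for all large $t$. Every eventual period is a multiple of the least one.

## Appendix B: Proof of Theorem 1

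### B.1 Choice of couplings

We use flag variables and quadratic penalties, as is usual when encoding static energy functions in Ising models (see, for example, [2]).

Give each spin a sign $\varepsilon_i$ and put $x_i=(1+\varepsilon_is_i)/2$. For a polynomial $P$ of degree at most two, consider

$$
W_h(x)=P(x)-h\sum_i\varepsilon_ix_i .
$$

Up to a term independent of $x$, the function $2W_h$ is an energy (1) with additional on-site fields $\beta_i$. To produce these fields, add a *frozen pair* of spins. Both start at $+1$, and they are joined by a coupling greater than $R+\sum_i|\beta_i|$. Couple one of them to spin $i$ with strength $\beta_i$, for every $i$. The pair never flips, so it suffices to choose $P$.

The stack variables are $a_{q,j}$ for $1\le j\le m_q$, with sign $+1$. The markers are $b_e$, with sign $\varepsilon_e$. Let $u_{q,j}$ be the vector $a$ whose only non-zero entries are $a_{q,1}=\dots=a_{q,j}=1$. These vectors form a basis. Hence any function on $\mathcal T=\{0\}\cup\{u_{q,j}\}$ extends to an affine function of $a$.

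Order the states and edges arbitrarily, and define

$$
\Pi=\sum_{e<e'}b_eb_{e'}+\sum_{q}\sum_{j<m_q}a_{q,j+1}(1-a_{q,j})+\sum_{q<q'}a_{q,1}a_{q',1}.
$$

This vanishes when $a\in\mathcal T$ and at most one marker is set, and it is at least $1$ otherwise. We denote its zeros by $(a,\varnothing)$ and $(a,e)$. Take

$$
P=K\Pi+\Bigl(1-\sum_eb_e\Bigr)P_\varnothing(a)+\sum_eb_eP_e(a),
$$

where $P_\varnothing$ and the $P_e$ are affine. Then $P$ is quadratic, and its values on $\{\Pi=0\}$ can be prescribed freely.

Put $\xi_q=(u_{q,m_q},\varnothing)$. For $e:q\to q'$, let $\gamma_e$ be the path

$$
\xi_q,\ (u_{q,m_q},e),\ \dots,\ (u_{q,1},e),\ (0,e),\ (u_{q',1},e),\ \dots,\ (u_{q',m_{q'}},e),\ \xi_{q'} .
$$

Let $\Omega$ consist of the $\xi_q$ and all points of these paths. Different paths have disjoint interiors, so we may prescribe $P$ as follows.

- Set $P(\xi_q)=U_q$, so that $W_h(\xi_q)=G_q(h)$.
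- Along the interior of $\gamma_e$, let $W_{\lambda_e}$ decrease strictly, from $G_q(\lambda_e)$ at the first point to $G_{q'}(\lambda_e)+3R$ at the last. This is possible by (4).
- At the remaining zeros of $\Pi$, give $P$ a large value.

Choosing this value and then $K$ large enough, we ensure that for $|h|\le R$ every point outside $\Omega$ has higher energy than every point of $\Omega$.

### B.2 Absence of other transitions

No flip can leave $\Omega$. Two points of $\Omega$ differ in a single spin only if they are consecutive on some $\gamma_e$. Indeed, points with different markers differ in at least two spins, as do distinct $\xi_q$. Clearing a marker gives a point of $\Omega$ only if a stack is full. Finally, $u_{q,j}$ and $u_{q',j'}$ differ in $j+j'$ places when $q\ne q'$, and in $|j-j'|$ places when $q=q'$.

A step from $\xi_q$ onto an outgoing path $\gamma_e$ changes $W_h$ by $\varepsilon_e(\lambda_e-h)$. A step backwards along an incoming path $\gamma_e$ changes it by $3R+\varepsilon_e(\lambda_e-h)>0$. So $\xi_q$ is stable exactly on $I_q$.

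Just beyond $\lambda_e$, the only downhill step from $\xi_q$ is onto $\gamma_e$, and the energy decreases strictly along the whole of that path. Exactly one spin is therefore unstable at each step. The avalanche ends at $\xi_{q'}$, which is stable by (2). ∎

## Appendix C: Proof of Lemma 1

We record three consequences of (5) for $|g|\le10$.

- If the ring is off, its plain spins and $Z$ are stable. A port then has $f_N\le g-6+v+\delta/5$, so it is stable for $g<4.8$, whatever its input.
- If both spins of a shutter are off, then $S'$ is stable. The spin $S$ is stable if its port is on, or if $g<6-\delta/5$.
- For $g<-8.2$, the only stable state has all spins off. Indeed, $f_Z\le g+8.2<0$, and a ring spin with an off neighbour has $f\le g+7.2<0$. So the ring is off. Also $f_{S'}\le g+1/5<0$ and $f_S\le g+6.2<0$.

The last of these proves part 3.

### C.1 Case $x=1$

The shutters stay off while $g<6-\delta/5$. Consider a stable state with $6-4\delta/5<g<6-\delta/5$. An off ring spin next to an on ring spin would have $f\ge g-4.2>0$, so the ring is uniform. It is not off, since a port with $v\ge\delta$ would then have $f_N\ge g-6+4\delta/5>0$. Hence it is on.

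With the ring on and the shutters off, the shutters are stable, and

$$
f_{\rm plain}\ge g+10.8,\qquad f_N\ge g+16.8,\qquad f_Z\ge g+7.8 .
$$

Nothing flips until $g$ falls to $-7.8$. After that, the shutters remain off by the second observation.

### C.2 Case $x=0$

While $g$ rises from $4$ towards $6+4\delta/5$, every port has $f_N\le g-6-4\delta/5<0$, so the ring stays off. For $6+\delta/5<g<6+4\delta/5$ we have $f_S\ge g-6-\delta/5>0$. In a stable state at such a field, each $S$ is on. Hence so is each $S'$, because $f_{S'}\ge g-1/5>0$.

Now $f_N\le g-16.8<0$ for any input, while $f_S\ge g+5.8$ and $f_{S'}\ge g-1/5$. Nothing flips until $g$ has fallen to $1/5$. From then on $g<4.8$, so the ring stays off by the first observation.

### C.3 Starting from saturation

If all spins are on, they are stable for $g>6.2$. A ring that is on is stable for $g\ge0$, whatever the state of its shutters. For $g<5.8$ we then have $f_S\le g-5.8<0$, so each $S$ turns off, followed by $S'$. At $g=5$ the cell is therefore in the state reached in Case $x=1$. ∎

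## Appendix D: Proof of Lemma 2

### D.1 A planar circuit with delays

For each site $j$ of the automaton we build a module. It has $r$ register nodes $z_j$, each with one incoming edge, a node $o$ without input, and a node $\rho$. When $o=0$, an acyclic circuit supplies the register with $c^0_j$ if $\rho=1$, and with $\varphi(z_{j-1},z_j,z_{j+1})$ if $\rho=0$. Each gate is an OR of at most two literals. The bits of $c^0_j$ are obtained as $o$ or $\neg o$, so different modules differ only in the signs of literals.

Insert copy nodes so that every node has total degree at most four, leaving room for one more edge at $\rho$. Draw identical modules in a row of squares, allowing simple crossings. Each register bit needed by a neighbour passes through one copy node on the common side. At the two ends of the row, the incoming copy nodes have no input.

Assign integer *levels* that increase along edges and are the same in every module. Give level $0$ to $o$, $\rho$ and the registers regarded as sources, and a common level $\ell_*$ to the registers regarded as targets.

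Replace each crossing by the standard planar crossover [5,12]. This forms $c=a\oplus b$ and outputs $a\oplus c=b$ and $b\oplus c=a$. Each $\oplus$ is a planar circuit of four NAND gates, and a NAND is an OR of two negated literals. We again use copy nodes to keep degrees at most four.

Give the edges of the crossover positive integer lengths so that all paths from its inputs to any one node have equal length, with the same length $D$ at both outputs. If edges delay signals in proportion to their lengths, the crossover then acts as two independent delay lines of length $D$.

Multiply all levels by a large integer. We can now give positive integer lengths to the pieces of each original edge so that their sum, plus $D$ for each crossing, equals the difference in level. Finally, attach to $\rho$ a new node without input, by an uncrossed edge of length $\ell_*$. We have obtained a plane graph with positive integer lengths $n_e$, which is the same in every module.

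### D.2 Embedding in the grid

Draw a module on a sufficiently fine grid, with its edges as internally disjoint lattice paths inside the square and with matching positions on the two sides. Magnify the drawing by a large even factor $\mu$, so that all nodes lie on black cells. Each path now has even length at most $2B\mu$, where the integer $B$ does not depend on $\mu$.

Beside each path there is a private empty square whose side is a fixed fraction of $\mu$. A meander in this square can add any even length up to a fixed fraction of $\mu^2$. For large $\mu$, we can therefore make the path of each edge $e$ exactly $2B\mu n_e$ steps long. These choices depend only on $\varphi$, which gives the stated size and running time.

Let each intermediate cell of a path copy its predecessor, and give unused cells no ports. One step takes half a cycle, so edge $e$ delays its signal by $B\mu n_e$ cycles. Put $\tau=B\mu\ell_*$. The registers at peak $t+\tau$ then hold the output of the circuit applied to the sources at peak $t$.

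Nodes without input are $0$ from peak $1$ onwards. This gives $o=0$ and the required boundary values. All black cells start at $1$, so $\rho=1$ for $t\le\tau$ and $\rho=0$ afterwards. Hence $z(t)=c^0$ for $\tau<t\le2\tau$, and for $t>\tau$ the word $z(t+\tau)$ is the successor of $z(t)$ under the automaton. This gives the stated values.

For large $t$, the value of every cell is a fixed function of the register values in a bounded window of past times. This proves the last assertion. ∎
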